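\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Cyl}{\hat{\mathcal{C}}_{\rm cyl}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\MCG}{\mathrm{Mod}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\dist}{\mathbf{d}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{MainTheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{Star unfoldings and the cylinder graph in genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
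Let $(X,\omega)$ be a translation surface of genus two. Its cylinders, including the degenerate ones, span a subgraph $\Cyl$ of the curve graph. Nguyen proved that $\Cyl$ is connected, that its diameter is infinite, that its stabilizer in the mapping class group is the affine group, and that it is Gromov hyperbolic when $(X,\omega)$ is completely periodic. We give a short proof of this theorem which treats both strata at once. Its main tool is the polygon obtained by cutting the hyperelliptic quotient of $X$ along shortest paths from the poles to the zero.

Complete periodicity plays no role in the proof. We find that $\Cyl$ is hyperbolic, and even quasi-isometric to a tree, for every translation surface of genus two.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Curve graph and cylinders}
Let $S$ be a closed oriented surface of genus two. The curve graph $\Cc(S)$ has one vertex for each isotopy class of essential simple closed curves. Two distinct vertices are adjacent when their geometric intersection number $\iota$ vanishes. This graph is Gromov hyperbolic by a theorem of Masur and Minsky~\cite{MM99}.

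Let $(X,\omega)\in\Hc(2)\sqcup\Hc(1,1)$ be a translation surface, identified with $S$ by a marking. Its regular closed geodesics fill out cylinders, and each cylinder gives a vertex of $\Cc(S)$. Some of these vertices may be adjacent to no other cylinder. For this reason Nguyen~\cite{Ng17} also allows {\em degenerate cylinders}, which are certain unions of two parallel saddle connections (see Section~\ref{sec:cyl}). The {\em cylinder graph} $\Cyl$ is the full subgraph of $\Cc(S)$ spanned by the cylinders of both kinds. We give it its own path metric $\dist$.

\subsection{Earlier work}
Nguyen obtains the connectedness of $\Cyl$ from a bound on $\dist$ in terms of intersection numbers, which he proves by a case analysis of octagons and decagons. For hyperbolicity he combines this bound with the Smillie--Vorobets theorem on wide cylinders, a classification of pairs of disjoint cylinders, and a criterion of Masur and Schleimer. For the infinite diameter he uses the description of the boundary of $\Cc(S)$ by Klarreich and Hamenst\"adt.

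Several related spaces have been studied since. Tang and Webb~\cite{TW18} showed that the cylinder curves form a quasiconvex subset of the curve graph in any genus. Nguyen~\cite{Ng18} proved that a graph of periodic directions is hyperbolic. Disarlo, Pan, Randecker and Tang~\cite{DPRT21} proved that the saddle connection graph is quasi-isometric to a tree, and their theorem suggested the form of statement d) below. These results concern metrics other than $\dist$, and we do not use them.

\subsection{Statement of results}
Let $\Aff^+(X,\omega)\subset\MCG(S)$ be the group of orientation preserving affine automorphisms of $(X,\omega)$. We prove the following

\begin{MainTheorem}\label{thm:main}
Let $(X,\omega)$ be any surface in $\Hc(2)\sqcup\Hc(1,1)$.
\begin{itemize}
\item[a)] The graph $\Cyl$ is connected.
\item[b)] Its diameter is infinite.
\item[c)] An element $\phi\in\MCG(S)$ satisfies $\phi(\Cyl)\subset\Cyl$ if and only if $\phi\in\Aff^+(X,\omega)$. In particular, the stabilizer of $\Cyl$ is $\Aff^+(X,\omega)$.
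\item[d)] The graph $\Cyl$ is Gromov hyperbolic, with a constant independent of $(X,\omega)$, and it is quasi-isometric to a tree.
\end{itemize}
\end{MainTheorem}

Statements a), b), c), together with hyperbolicity for completely periodic surfaces, form the main theorem of~\cite{Ng17}, the second of the three stated in its introduction. The other two, on triangles and on Veech surfaces, are separate results and are not treated here. To our knowledge the rest of d) is new.

The quotient of $X$ by the hyperelliptic involution is a sphere with one zero and five or six poles. For each point $q$ of the Teichm\"uller disk, we join every pole to the zero by a shortest path. Two such paths that make an angle at most $\pi$ span a cylinder. These cylinders form a set $\Phi(q)$ of bounded diameter in $\Cyl$, and $\Phi(q)$ stays next to any given edge of $\Cyl$ as $q$ runs along a suitable path. Connectedness and hyperbolicity then follow from the topology of the disk.

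This part of the proof uses only plane geometry, the Gauss--Bonnet formula and elementary topology. Manning's criterion~\cite{Man05} is quoted only for the quasi-isometry with a tree. For b) and c) we use classical facts on measured foliations, listed in Section~\ref{sec:foliations}. All of them are also used in~\cite{Ng17}.

\subsection{Sources of the ideas}
Cutting a flat sphere along shortest paths to one point is the star unfolding of Alexandrov, see~\cite{AO92}. Polygonal models of hyperelliptic surfaces appear in~\cite{Ve95} and~\cite{Ng17}, and the picture of a degenerate cylinder on the sphere is taken from~\cite{Ng17}. Discs free of singularities, and their variation over a Teichm\"uller disk, belong to the theory of Delaunay decompositions~\cite{MS91,Ve11}. The first step of Lemma~\ref{lm:edge} was suggested by the singularity-free rectangles of~\cite{MiT17}. Lemma~\ref{lm:two:ears} is a form of the two ears theorem~\cite{Me75}, and the covering argument of Lemma~\ref{lm:center} is of a kind used by Gromov and Lawson~\cite{GL83}.

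For b) we use the argument of Kobayashi~\cite{Ko88} and Luo (see~\cite{MM99}). For c) we follow Duchin, Leininger and Rafi~\cite[Lemma 22]{DLR10}, as Nguyen does. Our only changes there are to dispense with geodesic currents and with wide cylinders.

\subsection{Outline}
In Section~\ref{sec:prelim} we describe cylinders on the quotient sphere. Section~\ref{sec:stars} deals with the polygons, and Section~\ref{sec:shortest} with the sets $\Phi(q)$. In Section~\ref{sec:paths} we attach a path in the Teichm\"uller disk to each edge of $\Cyl$. Statements a) and d) are proved in Section~\ref{sec:hyp}, and statements b) and c) in Section~\ref{sec:foliations}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The quotient sphere}
Let $\Sigma$ be the zero set of $\omega$ and $\tau$ the hyperelliptic involution, so that $\tau^*\omega=-\omega$. Set $n=5$ in $\Hc(2)$ and $n=6$ in $\Hc(1,1)$. The quotient $Y=X/\tau$ is a flat sphere. The image of $\Sigma$ is a single point $o$, with cone angle $(n-2)\pi$. The other cone points are the images of the $n$ Weierstrass points outside $\Sigma$. They have angle $\pi$ and are called {\em poles}.

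A {\em leg} is a straight segment $g$ in $Y$ from $o$ to a pole, with no cone point in its interior. Its preimage $\tilde g$ is a $\tau$-invariant saddle connection, whose midpoint is a Weierstrass point. Every invariant saddle connection arises in this way, and every leg is an embedded arc. By a {\em sector} we mean an open angular sector at $o$. A leg {\em enters} a sector if it leaves $o$ inside that sector.

A closed triangle or disc in $\R^2\simeq\mathbb{C}$, equipped with a continuous map $\varphi$ to $X$, is called {\em empty} if on its interior $\varphi$ avoids $\Sigma$ and satisfies $\varphi^*\omega=dz$. The map $\varphi$ need not be injective.

\subsection{Cylinders and their arcs}\label{sec:cyl}
Let $C$ be a maximal open flat cylinder in $X$, and let $c$ be a core curve that misses the Weierstrass points. Then $c$ projects to a simple closed geodesic of $Y$, which bounds a disc not containing $o$. By Gauss--Bonnet this disc contains two poles, so it lifts to a flat annulus bounded by $c$ and $\tau(c)$. Hence $\tau$ acts on $C$ as a half-turn, with two fixed points on the middle core curve. The image of the middle curve is a segment between two poles, which we call the {\em axis} of $C$.

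A {\em degenerate cylinder}, as defined in~\cite[Section 3]{Ng17}, is the preimage of two legs $g,h$ that bound a sector of angle $\pi$. Its homotopy class is that of the closed path $\tilde g\tilde h$, traversed in a constant direction. Its {\em axis} is $g\cup h$. The two poles are distinct, because only one ray in a given direction leaves a pole.

From now on a cylinder may be degenerate, and we use the same letter for a cylinder and for its vertex in $\Cyl$. We fix a linear form $\ell_C$ of norm one on $\R^2$ whose kernel is the direction of $C$.

We represent each cylinder $C$ by an {\em arc} $a_C\subset Y\setminus\{o\}$ between two poles. If $C$ is non-degenerate, $a_C$ is its axis. If $C$ is degenerate, we keep the two poles fixed and push the point $o$ of the axis slightly along the bisector of the sector of angle $\pi$. This gives a broken line with two segments. Its turning angle is called the {\em bend}, and can be taken as small as we like. In both cases the preimage of $a_C$ is a simple closed curve in $X\setminus\Sigma$ that represents $C$.

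\begin{Lemma}\label{lm:disjoint}
Let $C$ and $D$ be non-parallel cylinders with $\iota(C,D)=0$. Then $a_C\cap a_D=\varnothing$ whenever the bends are small. Moreover, the two axes have no common point other than $o$, and if both cylinders are degenerate, no leg of one enters the sector of the other.
\end{Lemma}

\begin{proof}
Orient the preimages of $a_C$ and $a_D$. Their tangent vectors stay close to two fixed independent vectors, so all their common points are crossings of the same sign. The algebraic intersection number is zero, so there is no common point.

A common point of the axes other than $o$ lifts to a transverse crossing in $X\setminus\Sigma$, which survives a small bending. A leg of $D$ that enters the sector of $C$ crosses $a_C$, and then so does $a_D$ if its bend is small enough. Both situations contradict the first assertion.
\end{proof}

\subsection{Wedges}

\begin{Definition}
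Let $g,h$ be two legs that meet only at $o$ and bound a sector of angle at most $\pi$. The two legs and the sector form a {\em wedge} if the angle equals $\pi$, or if there is an empty triangle with two sides mapped onto $\tilde g$ and $\tilde h$, the corner between them being mapped to a lift of the sector.
\end{Definition}

\begin{Lemma}\label{lm:wedge}
A wedge with legs $g,h$ determines a cylinder $E$ homotopic to $\tilde g\tilde h$. If the angle is less than $\pi$, the axis of $E$ is the image of the segment joining the midpoints of the two sides. Furthermore:
\begin{itemize}
\item[a)] if $C$ is a cylinder and $a_C$ misses $g$ and $h$, then $\dist(C,E)\le1$;
\item[b)] each of $g,h$ minimizes $|\ell_E(\omega(\tilde k))|$ among the legs $k$ that end at its pole.
\end{itemize}
\end{Lemma}

\begin{proof}
If the angle is $\pi$, then $E$ is the degenerate cylinder $\tilde g\cup\tilde h$, and b) is clear.

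Otherwise, consider the group generated by the half-turns about the two midpoints. The images of the triangle under this group tile a strip. Let both half-turns act on $X$ by $\tau$, and extend $\varphi$ equivariantly. The open strip is mapped into a non-degenerate cylinder $E$, and the two midpoints go to the two Weierstrass points of $E$. No point between the midpoints goes to a Weierstrass point, since the copy of $\tilde g$ or $\tilde h$ through it would cross $\tilde h$ or $\tilde g$ respectively. So the segment between the midpoints projects to the axis, and $E$ is homotopic to $\tilde g\tilde h$. The legs $g,h$ lift to segments of $E$ running from the middle curve to the boundary. Any leg with one of these poles has to reach the boundary of $E$, which proves b).

In the situation of a), the preimage of $a_C$ is disjoint from $\tilde g\tilde h$, so $\iota(C,E)=0$.
\end{proof}

\section{Stars and their polygons}\label{sec:stars}

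\subsection{Ears}
By a {\em polygon} we mean a flat closed disc with no interior cone point, whose boundary is divided by vertices into straight sides. The angle $\alpha_v$ at a vertex $v$ may be any positive number, including $\pi$. A polygon has a developing map to $\R^2$, which need not be injective. The Gauss--Bonnet formula reads
\begin{equation}\label{eq:GB}
\sum_v(\pi-\alpha_v)=2\pi.
\end{equation}
A {\em diagonal} is a straight segment between two vertices whose interior lies in the interior of the polygon.

A {\em star} is a set of $n$ legs, one for each pole, that meet only at $o$. Cutting $Y$ along a star gives a polygon $P$ with $n$ sides. Each leg becomes one side, with the pole as its midpoint. The vertices of $P$ correspond to the sectors between consecutive legs. We call a vertex an {\em ear} if its sector and its two legs form a wedge. Thus every ear has a cylinder, and every vertex of angle $\pi$ is an ear.

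\begin{Lemma}\label{lm:inside}
Let $uvw$ be an empty triangle. Suppose that no leg of the star passes into its interior through $v$, or through an interior point of $vu$ or $vw$. Then the triangle embeds in $P$. In particular, the arc of the cylinder of an ear meets only the two legs of that ear.
\end{Lemma}

\begin{proof}
The preimage of the star in the open triangle is a union of straight segments with both ends on the boundary. The two ends of such a segment cannot both lie on $uw$, so the preimage is empty. Hence the triangle maps to $P$ by a local isometry. This map is injective, because its composition with the developing map is an isometry.

This applies to the triangle of an ear of angle less than $\pi$, and that triangle contains the axis. For an ear of angle $\pi$, the arc runs inside $P$ along the two sides.
\end{proof}

\begin{Lemma}\label{lm:two:ears}
Let $P$ be the polygon of a star.
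\begin{itemize}
\item[a)] If $T\subset P$ is a Euclidean triangle whose corners are vertices of $P$, then some ear of $P$ is not a corner of $T$.
\item[b)] For each ear $v$ there is an ear different from $v$ and from its two neighbors.
\end{itemize}
\end{Lemma}

\begin{proof}
We claim that in any polygon $Q$ with a chosen side $e$, some vertex not on $e$ spans a triangle in $Q$ with its two neighbors. By \eqref{eq:GB}, at least three vertices of $Q$ have angle less than $\pi$. If $Q$ has only three vertices, it is a triangle. Otherwise there are two vertices such that each of the two boundary arcs between them passes through a vertex of angle less than $\pi$. A shortest path between these two vertices consists of sides and diagonals, and it is not a boundary arc. So $Q$ has a diagonal. The claim follows by induction, applied to the piece of $Q$ that does not contain $e$, with the diagonal as its chosen side.

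a) If $\partial T$ contains a diagonal of $P$, apply the claim to the piece of $P$ beyond this diagonal. If not, then $P=T$, and the other $n-3$ vertices have angle $\pi$.

b) If $\alpha_v<\pi$, apply a) to the triangle of $v$. If $\alpha_v=\pi$, regard the two sides at $v$ as a single side $e$ and apply the claim.
\end{proof}

\begin{Proposition}\label{prop:ears}
The cylinders of any two ears of a star are at distance at most $3$ in $\Cyl$.
\end{Proposition}

\begin{proof}
Two distinct ears that are not neighbors in $P$ have four distinct legs. By Lemmas~\ref{lm:inside} and~\ref{lm:wedge}~a), their cylinders are at distance at most $1$.

Now let $v_0,v_1,v_2,v_3$ be consecutive vertices, where $v_1$ and $v_2$ are ears. If there is an ear outside these four vertices, it is a neighbor of neither $v_1$ nor $v_2$, and the distance is at most $2$. Otherwise $v_0$ and $v_3$ are ears, by Lemma~\ref{lm:two:ears}~b). They are not neighbors since $n\ge5$. So $v_1,v_3,v_0,v_2$ gives a path of length at most $3$.
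\end{proof}

\subsection{Flips}
Let $T\subset P$ be a triangle whose base is a side of $P$ and whose apex is a vertex of $P$. The median from the apex to the midpoint of the base is a leg. Substituting it for the leg of the base gives a new star. We call this operation a {\em flip}.

\begin{Lemma}\label{lm:flip}
Two stars related by a flip have a common ear.
\end{Lemma}

\begin{proof}
Take an ear that is not a corner of $T$. Its two legs are kept, and the new leg does not enter its sector.
\end{proof}

\section{Shortest legs}\label{sec:shortest}

Let $q$ be a positive definite quadratic form on $\R^2$, or a {\em form} for short. Measuring vectors with $q$ gives flat metrics on $X$ and $Y$. Legs, cylinders, wedges, stars and flips do not depend on $q$, and neither do the cone angles. When a form is given, lengths, angles and discs refer to it.

A leg is {\em $q$-shortest} if it is a shortest path from its pole to $o$. Every pole has such a leg. If $g$ is $q$-shortest, then $\tilde g$ is a diameter of an empty disc centered at its Weierstrass point. Two distinct $q$-shortest legs can meet only at their endpoints. Indeed, switching from one to the other at a crossing would give a shortest path with a corner. So any choice of one $q$-shortest leg for each pole is a star, which we call a {\em $q$-star}.

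\begin{Lemma}\label{lm:two:discs}
Two $q$-shortest legs with distinct poles that bound a sector of angle at most $\pi$ form a wedge.
\end{Lemma}

\begin{proof}
We may assume that the angle is less than $\pi$. Develop the sector and the two saddle connections to a corner $v$ and two segments $vu$, $vw$ in the plane (Figure~\ref{fig:discs}, left). If $x$ is interior to the triangle $uvw$, then $\angle uxv+\angle vxw>\pi$, so one of these two angles is obtuse. Hence $x$ lies in the open disc with diameter $vu$ or in the one with diameter $vw$, and so does the segment $(v,x]$. Both discs are empty. Thus the ray of the sector directed towards $x$ reaches $x$ without meeting $\Sigma$. These rays define the required map from the triangle to $X$.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.95]
\fill[gray!20] (0,0) -- (3,0) -- (1,2) -- cycle;
\draw (1.5,0) circle (1.5);
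\draw (0.5,1) circle (1.118);
\draw[thick] (3,0) -- (0,0) -- (1,2);
\draw (3,0) -- (1,2);
\draw[dashed] (1.5,0) -- (0.5,1);
\foreach \p in {(0,0),(3,0),(1,2)} \fill \p circle (2pt);
\foreach \p in {(1.5,0),(0.5,1)} \filldraw[fill=white] \p circle (2pt);
\draw (0,0) node[below left] {$v$} (3,0) node[right] {$u$} (1,2) node[above right] {$w$};
\begin{scope}[xshift=8cm,yshift=0.3cm]
\draw (0,0) circle (2);
\draw[thick] (0,0) -- (1.414,1.414);
\draw (-1.96,0.4) -- (1.96,0.4);
\draw (1.1,-1.67) -- (1.1,1.67);
\fill (1.414,1.414) circle (2pt);
\filldraw[fill=white] (0,0) circle (2pt);
\draw (1.414,1.414) node[above right] {$o$} (0.4,0.4) node[above left] {$x$};
\draw (1.1,1.15) node[left] {$y$} (1.1,0.4) node[below right] {$z$};
\draw (-1.1,0.4) node[above] {$C$} (1.1,-0.9) node[left] {$D$};
\end{scope}
\end{tikzpicture}
\caption{The empty discs in Lemma~\ref{lm:two:discs} (left) and in Lemma~\ref{lm:edge} (right). White dots are Weierstrass points.}
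\label{fig:discs}
\end{figure}

\begin{Definition}
Let $\Phi(q)$ be the set of cylinders of the wedges whose two legs are $q$-shortest.
\end{Definition}

The $n$ legs of a $q$-star divide a total angle of $(n-2)\pi$, so $\Phi(q)\neq\varnothing$.

\begin{Proposition}\label{prop:bounded}
Any two elements of $\Phi(q)$ are at distance at most $45$ in $\Cyl$.
\end{Proposition}

\begin{proof}
Take a wedge with $q$-shortest legs $g,h$, and complete these legs to a $q$-star. If other legs of the star enter the sector of the wedge, let $k$ be the one next to $g$. By Lemma~\ref{lm:two:discs}, the vertex between $g$ and $k$ is an ear, and its angle is less than $\pi$. Flip $k$ in the triangle of this ear. The median ends at the other endpoint of the side $g$. So the new leg leaves $o$ on the other side of $g$, outside the sector of the wedge. The legs that remain in the sector are still $q$-shortest, and we can repeat the operation. After at most $n-2\le4$ flips the wedge is an ear.

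Next, let $g$ be a leg of a $q$-star with polygon $P$, and let $g'$ be another $q$-shortest leg with the same pole. Consider the empty disc with diameter $\tilde g=uw$ and center $m$. The leg $g'$ lifts to a radius $mv$. No leg of the star crosses $mu$, $mv$ or $mw$, and only $g$ reaches $m$. Applying Lemma~\ref{lm:inside} to $umv$ and $wmv$, we see that the triangle $uvw$ lies in $P$. Its median is $g'$, so replacing $g$ by $g'$ is a flip. Hence any two $q$-stars are joined by at most $n\le6$ flips.

Two elements of $\Phi(q)$ therefore come from ears of two stars that are joined by at most $4+6+4$ flips. At most $15$ stars are involved. Lemma~\ref{lm:flip} and Proposition~\ref{prop:ears} give the bound $15\cdot3$.
\end{proof}

\begin{Lemma}\label{lm:vary}
Let $q$ be a form.
\begin{itemize}
\item[a)] We have $\Phi(q')\subset\Phi(q)$ for all $q'$ close enough to $q$.
\item[b)] If $E\in\Phi(q)$, then $E\in\Phi(q+t\ell_E^2)$ for all $t\ge0$.
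\end{itemize}
\end{Lemma}

\begin{proof}
There are finitely many saddle connections of bounded length. So for $q'$ near $q$, every $q'$-shortest leg is $q$-shortest, which gives a). For b), each leg of a wedge defining $E\in\Phi(q)$ minimizes both $q$ and $\ell_E^2$ among the legs with the same pole, by Lemma~\ref{lm:wedge}~b). It therefore minimizes $q+t\ell_E^2$.
\end{proof}

\section{Paths in the Teichm\"uller disk}\label{sec:paths}

In this section we find forms $q$ for which $\Phi(q)$ is close to a given vertex, and then to a given edge.

\begin{Lemma}\label{lm:vertex}
For each cylinder $C$ there is a convex cone $H_C$ of forms such that
\begin{itemize}
\item[$\bullet$] $\dist(C,\Phi(q))\le1$ for all $q\in H_C$;
\item[$\bullet$] for every form $q$, we have $q+t\ell_C^2\in H_C$ when $t$ is large.
\end{itemize}
\end{Lemma}

\begin{proof}
If $C$ is degenerate, let $H_C$ be the set of forms for which both legs of $C$ are shortest. Otherwise, let $H_C$ be the set of forms for which every segment crossing $C$ from one boundary to the other is longer than the circumference of $C$. Both sets are defined by homogeneous linear inequalities in $q$. Adding $t\ell_C^2$ does not change the length of a vector parallel to $C$, and makes every other vector arbitrarily long. This gives the second property; in the degenerate case only finitely many competing legs have to be considered.

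Let $q\in H_C$. If $C$ is degenerate, then $C\in\Phi(q)$. Suppose that $C$ is non-degenerate. A shortest path to $\Sigma$ cannot cross $C$ from one boundary to the other, because each boundary point is within one circumference of $\Sigma$. So in a $q$-star, the $n-2$ legs whose poles are not on $a_C$ miss $a_C$. The total angle at $o$ is $(n-2)\pi$, so two of these legs bound a sector of angle at most $\pi$. We conclude by Lemmas~\ref{lm:two:discs} and~\ref{lm:wedge}~a).
\end{proof}

\begin{Lemma}\label{lm:edge}
Let $C,D$ be cylinders with $\iota(C,D)=0$ whose directions are orthogonal for $q$. Then $\dist(C,\Phi(q))\le1$.
\end{Lemma}

\begin{proof}
Call the direction of $C$ horizontal and that of $D$ vertical. Fix a $q$-star with polygon $P$.

\medskip
\noindent\underline{Step 1:} if the bends are small, no leg of the star meets both $a_C$ and $a_D$.

Suppose that a leg $g$ meets both arcs for arbitrarily small bends. Then either $g$ contains a point $x\ne o$ of the axis of $C$, or $C$ is degenerate and $g$ enters its sector. In the second case set $x=o$. Define $y\in g$ in the same way for $D$.

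View $g$ as a radius of its empty disc (Figure~\ref{fig:discs}, right). The horizontal chord through $x$ projects into the axis of $C$, and the vertical chord through $y$ projects into the axis of $D$. These chords meet at a point $z$ of the circle with diameter $xy$ (if $x=y$, then $z=x$). By Lemma~\ref{lm:disjoint}, $z$ is not interior to the disc. Since $x$ and $y$ lie on one radius, $z$ must be the endpoint $o$ of this radius, and it equals $x$ or $y$.

Say $z=x=o$, so that $g$ enters the sector of $C$. If $y\ne o$, then $g$ is vertical and is a leg of $D$. If $y=o$, then the sectors of $C$ and $D$ overlap. In both cases a leg of $D$ enters the sector of $C$. This contradicts Lemma~\ref{lm:disjoint}.

\medskip
\noindent\underline{Step 2:} some wedge of the star has both legs disjoint from $a_C$.

Choose $\epsilon>0$ smaller than $\alpha_v-\pi$ for every vertex $v$ of $P$ with $\alpha_v>\pi$. Take the bends less than $\epsilon$, and small enough for Step 1 and Lemma~\ref{lm:disjoint} to apply. The star cuts $a_C$ and $a_D$ into finitely many pieces, each of which crosses $P$ from a side to a side. Let $Z\subset P$ be the union of the pieces of $a_C$ and of the open sides that they meet. Consecutive pieces meet a common side, so $Z$ is connected. It is disjoint from the pieces of $a_D$.

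The ends of $a_D$ lie on different legs, so some piece $\sigma$ of $a_D$ joins two different sides. It cuts $P$ into two polygons, and one of them, say $Q$, is disjoint from $Z$. The vertices of $Q$ are the two ends of $\sigma$, possibly the bend point, and a non-empty set $V$ of vertices of $P$. In formula \eqref{eq:GB} for $Q$, the two ends together contribute less than $2\pi$, and the bend point contributes less than $\epsilon$. Hence
$$
\sum_{v\in V}(\pi-\alpha_v)>-\epsilon,
$$
so $\alpha_v\le\pi$ for some $v\in V$. The two open sides of $P$ at $v$ meet $Q$, so they are not contained in $Z$. Their legs therefore miss $a_C$. Lemmas~\ref{lm:two:discs} and~\ref{lm:wedge}~a) finish the proof.
\end{proof}

The set $\Phi(q)$ does not change when $q$ is rescaled. We identify forms up to scale with the forms of trace one. These make up an open round disc $\D$ in an affine plane, which is the Klein model of the Teichm\"uller disk of $(X,\omega)$. Its boundary points are the squares of the linear forms of norm one. For each cylinder $C$, fix a point $q_C\in H_C\cap\D$.

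\begin{Corollary}\label{cor:path}
If $C$ and $D$ are adjacent in $\Cyl$, there is a polygonal path in $\D$ from $q_C$ to $q_D$ along which $\dist(\{C,D\},\Phi(q))\le1$.
\end{Corollary}

\begin{proof}
If $C$ and $D$ are parallel, then $H_C$ meets $H_D$. Otherwise, the forms $s\ell_C^2+(1-s)\ell_D^2$ with $0<s<1$ make $C$ and $D$ orthogonal, and this segment meets both $H_C$ and $H_D$. Since $H_C$ and $H_D$ are convex, Lemmas~\ref{lm:vertex} and~\ref{lm:edge} provide the path.
\end{proof}

\section{Connectedness and hyperbolicity}\label{sec:hyp}

\subsection{Proof of Theorem~\ref{thm:main} a)}
By Proposition~\ref{prop:bounded}, each $\Phi(q)$ lies in a single component of $\Cyl$. By Lemma~\ref{lm:vary}~a), this component is a locally constant function of $q\in\D$, so it is constant. By Lemma~\ref{lm:vertex} it contains every vertex. \qed

\subsection{Centers of triangles}
The paths in the next lemma are not assumed to be geodesics.

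\begin{Lemma}\label{lm:center}
Let $\gamma_1,\gamma_2,\gamma_3$ be three edge paths in $\Cyl$ whose concatenation is a loop. Then there are vertices $C_i\in\gamma_i$ at pairwise distance at most $137$.
\end{Lemma}

\begin{proof}
Corollary~\ref{cor:path} gives a polygonal loop $\lambda=\lambda_1\lambda_2\lambda_3$ in $\D$ such that $\dist(\gamma_i,\Phi(q))\le1$ for $q\in\lambda_i$. Let $F\subset\D$ be the union of $\lambda$ and of the bounded components of its complement in the plane. This is a compact connected polyhedron with connected complement, so it is simply connected. Set
$$
U_i=\{q\in F:\ \dist(\gamma_i,\Phi(q))\le46\}.
$$
The set $U_i$ contains $\lambda_i$, and it is closed by Lemma~\ref{lm:vary}~a).

The three sets cover $F$. Indeed, let $q\in F$ and $E\in\Phi(q)$. The segment from $q$ to the boundary point $\ell_E^2$ meets some $\lambda_i$, say at $q'$. By Lemma~\ref{lm:vary}~b) we have $E\in\Phi(q')$. So $\dist(\gamma_i,E)\le1+45$, and $q\in U_i$.

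Suppose that $U_1\cap U_2\cap U_3=\varnothing$. Let $f_i$ be the Euclidean distance to $U_i$. Then $(f_1,f_2,f_3)/(f_1+f_2+f_3)$ is a continuous map from $F$ to the boundary of the standard $2$-simplex. It sends $\lambda_i$ into the side where the $i$-th coordinate vanishes, so it sends $\lambda$ to a loop of degree $\pm1$. This is impossible, because $F$ is simply connected.

Hence some $\Phi(q)$ is within distance $46$ of each $\gamma_i$. Proposition~\ref{prop:bounded} gives the bound $46+45+46$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} d)}
Let $\gamma$ be a geodesic between two vertices of $\Cyl$, let $M$ be a vertex of $\gamma$, and let $\gamma_3$ be any edge path with the same endpoints. The vertex $M$ cuts $\gamma$ into two paths $\gamma_1,\gamma_2$. Let $C_1,C_2,C_3$ be given by Lemma~\ref{lm:center}. Since $M$ lies between $C_1$ and $C_2$ on a geodesic, it is within distance $68$ of one of them. Therefore
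\begin{equation}\label{eq:bottleneck}
\dist(M,\gamma_3)\le68+137=205.
\end{equation}
Taking for $\gamma_3$ the two other sides of a geodesic triangle, we see that geodesic triangles are uniformly slim. So $\Cyl$ is Gromov hyperbolic, with a universal constant.

By Manning's criterion~\cite[Theorem 4.6]{Man05}, a geodesic metric space is quasi-isometric to a tree if there is a constant $\Delta$ such that any two points have a midpoint lying within distance $\Delta$ of every path between them. This condition follows from \eqref{eq:bottleneck}. \qed

\section{Infinite diameter and automorphisms}\label{sec:foliations}

\subsection{Measured foliations}
Let $\MF$ be the space of non-zero measured foliations on $S$ and $\PMF$ its projectivization. We regard simple closed curves as points of both spaces. A non-zero linear form $\ell$ on $\R^2$ defines a foliation $\nu_\ell\in\MF$, with leaves in the direction $\ker\ell$ and transverse measure $|\ell\circ\omega|$. It depends continuously on $\ell$, and $\iota(\nu_{\ell_C},C)=0$ for every cylinder $C$. We use the following classical results.

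\begin{itemize}
\item[(F1)] The space $\PMF$ is compact, and $\iota$ extends to a continuous, homogeneous, $\MCG(S)$-invariant function on $\MF\times\MF$ (Thurston, see~\cite{FLP79,Re81}).
\item[(F2)] For almost every $\ell$, the foliation $\nu_\ell$ has no saddle connection, its regular leaves are dense, and it is uniquely ergodic (Kerckhoff--Masur--Smillie~\cite{KMS86}).
\item[(F3)] If $\nu_\ell$ is as in (F2) and $\iota(\nu_\ell,\mu)=0$, then $\mu$ is topologically equivalent to $\nu_\ell$, and hence proportional to it (Rees~\cite{Re81}).
\item[(F4)] A marked Riemann surface with a non-zero holomorphic quadratic differential is determined by the classes in $\MF$ of its horizontal and vertical foliations (Gardiner--Masur~\cite[Theorem 3.1]{GM91}).
\end{itemize}

Call $[\nu]\in\PMF$ {\em rigid} if $\iota(\nu,\mu)=0$ implies $[\mu]=[\nu]$. A simple closed curve is not rigid, since it is disjoint from other curves. Let $\Rc$ be the set of rigid points in the closure of the vertex set of $\Cyl$ in $\PMF$.

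\begin{Lemma}\label{lm:rigid}
Every point of $\Rc$ has the form $[\nu_\ell]$, and $[\nu_\ell]\in\Rc$ for almost every $\ell$.
\end{Lemma}

\begin{proof}
Suppose that cylinders $C_k$ converge to $[\mu]$ in $\PMF$ and that their directions converge to $\ker\ell$. Then $\iota(\nu_\ell,\mu)=0$ by (F1). If one of $[\mu]$, $[\nu_\ell]$ is rigid, the two are equal. By compactness of the circle of directions, this proves the first assertion. By (F1) and (F3), it also reduces the second one to finding cylinders whose directions tend to $\ker\ell$, for $\ell$ as in (F2).

Let $q_t=\ell^2+t|\cdot|^2$, where $|\cdot|$ is the standard norm, and let $t\to0$. The leaf of $\nu_\ell$ through a Weierstrass point comes arbitrarily close to $\Sigma$, and the $q_t$-length of any fixed segment of this leaf tends to $0$. So the $q_t$-lengths of the $q_t$-shortest legs tend to $0$. Choose $C_t\in\Phi(q_t)$ and let $v_t$ be its period. Since $C_t$ is homotopic to $\tilde g\tilde h$ for two such legs, $\ell(v_t)\to0$. On the other hand, $|v_t|$ is at least the length of the shortest saddle connection of $(X,\omega)$. Hence the direction of $C_t$ tends to $\ker\ell$.
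\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} b)}
Choose $[\nu]\in\Rc$ and a vertex $C$. Let $B_r$ be the set of vertices at distance at most $r$ from $C$. Suppose that a sequence $C_k\in B_{r+1}$ converges to $[\nu]$, and choose $D_k\in B_r$ with $\iota(C_k,D_k)=0$. Any accumulation point $[\mu]$ of $(D_k)$ satisfies $\iota(\nu,\mu)=0$, so it equals $[\nu]$. Thus if $[\nu]$ lies in the closure of $B_{r+1}$, it lies in the closure of $B_r$.

If the diameter of $\Cyl$ were finite, we would get $[\nu]=[C]$ by induction. This is impossible, because $[C]$ is not rigid. \qed

\subsection{Proof of Theorem~\ref{thm:main} c)}
An affine automorphism commutes with $\tau$ and preserves closed geodesics, saddle connections and angles equal to $\pi$. So it preserves $\Cyl$.

Conversely, assume that $\phi(\Cyl)\subset\Cyl$. Then $\phi(\Rc)\subset\Rc$. By Lemma~\ref{lm:rigid} there are independent linear forms $\ell_1,\ell_2$, and linear forms $\ell'_1,\ell'_2$, such that
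$$
\phi(\nu_{\ell_i})=\nu_{\ell'_i}\quad\text{in }\MF,\qquad i=1,2.
$$
Since $[\nu_{\ell_1}]\neq[\nu_{\ell_2}]$, the linear forms $\ell'_1,\ell'_2$ are independent as well. Changing signs if necessary, we may assume that the linear maps $A=(\ell_1,\ell_2)$ and $A'=(\ell'_1,\ell'_2)$ have positive determinant.

Then $\phi$ sends the vertical and horizontal foliations of $A\cdot(X,\omega)$ to those of $A'\cdot(X,\omega)$. By (F4), $\phi$ is represented by a conformal map between these two surfaces that matches the squares of their one-forms. In the flat charts of $(X,\omega)$ this map has constant derivative $\pm A'^{-1}A$. Hence $\phi\in\Aff^+(X,\omega)$. \qed

\end{document}
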